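\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{One Riemannian metric for all nodal configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a single smooth metric on $\sph^2$, arbitrarily close to the round metric and equal to it outside an arbitrarily small disc, for which every configuration of ovals is, up to homeomorphism, the entire zero set of a Laplacian eigenfunction. For infinitely many $n$, all the configurations which can be drawn in the $n\times n$ grid graph occur in the span of two eigenfunctions with eigenvalue $(2n+4)(2n+5)$. This order of the eigenvalue is optimal, and the round metric is far from attaining it.

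We also construct, for every $n$, a metric on $\sph^2$ for which all configurations of at most $n$ ovals occur in the eigenspace of $\lambda_{4n+1}$.
\end{abstract}

\section{Introduction}

Let $g$ be a smooth Riemannian metric on $\sph^2$, and let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\ldots$ be the eigenvalues of $-\Delta_g$. A nonsingular zero set of an eigenfunction is a finite union of disjoint ovals. We study the following problem: once $g$ is fixed, which configurations of ovals can occur, and how low in the spectrum?

By Courant's theorem \cite{Courant}, an eigenfunction of $\lambda_k$ has at most $k$ ovals. For the round metric, Lewy \cite{Lewy} found spherical harmonics of every positive degree with one or two ovals. Eremenko, Jakobson and Nadirashvili \cite{EJN} realized every antipodally symmetric configuration of $n$ ovals in degree $n$. Configurations without this symmetry never occur for the round metric. They do appear as small parts of the zero set of a random spherical harmonic, see Sarnak and Wigman \cite{SW}.

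More is known when the metric is chosen after the configuration. Lisi \cite{Lisi} showed that any dividing system of curves on a closed surface is a zero set for some metric, and Enciso and Peralta-Salas \cite{EP} prescribed the zero set of the first eigenfunction in higher dimensions.

Krauz \cite{Krauz} obtained two quantitative results on $\sph^2$. First, each configuration of $n$ ovals occurs, for some metric, at an index $O(n)$. Second, answering a question of Logunov, each configuration which can be drawn in the $n\times n$ grid graph occurs, for some small perturbation of the round metric, at an eigenvalue $O(n^2)$. Each of these metrics is made for one configuration and one eigenvalue. We show that in both results the metric can be chosen before the configuration. In the second one, the same metric serves for infinitely many $n$.

Fixed smooth metrics with sequences of unusual eigenfunctions were built by Buhovsky, Logunov and Sodin \cite{BLS} (infinitely many isolated critical points) and, in dimensions three and four, in \cite{OAI} (large nodal volume). Those constructions do not prescribe the topology of the zero set.

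\section{Results}

\begin{definition}
A \emph{configuration} is a nonempty finite union of disjoint smooth ovals in $\sph^2$. Two configurations are \emph{equivalent} if a homeomorphism of $\sph^2$ maps one to the other. A smooth real function \emph{realizes} $X$ if $0$ is a regular value and the zero set is equivalent to $X$. As in \cite{Krauz}, $X$ \emph{can be drawn} in the $n\times n$ grid graph (formed by the sides of $n^2$ unit squares) if it is equivalent to a union of vertex-disjoint cycles of this graph.
\end{definition}

\begin{theorem}\label{thm:fixed}
Let $D\subset\sph^2$ be an open disc and let $\mathcal O$ be a $C^\infty$ neighborhood of the round metric. There are a smooth metric $g\in\mathcal O$, round outside $D$, and integers $n_j\to\infty$ with the following property. For each $j$, the operator $-\Delta_g$ has two eigenfunctions $u_j,v_j$ with eigenvalue $(2n_j+4)(2n_j+5)$ such that every configuration which can be drawn in the $n_j\times n_j$ grid graph is realized by $u_j\cos t+v_j\sin t$ for some $t$.

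In particular, every configuration is realized by an eigenfunction of $-\Delta_g$.
\end{theorem}

The $n\times n$ grid graph contains at least $n^2/4$ disjoint cycles. So by Courant's theorem and Weyl's law, no fixed metric can do this with eigenvalues $o(n_j^2)$. Our sequence $n_j$ is sparse, and we do not know whether one metric can serve for all $n$.

The theorem also determines how fast the variety of nodal sets of a fixed metric can grow. Let $N_g(\lambda)$ be the number of equivalence classes of configurations realized by eigenfunctions with eigenvalue at most $\lambda$.

\begin{proposition}\label{prop:count}
As $\lambda\to\infty$, every smooth metric on $\sph^2$ satisfies $\log N_g(\lambda)=O(\lambda)$. The metric of theorem \ref{thm:fixed} satisfies $\limsup\lambda^{-1}\log N_g(\lambda)>0$. The round metric satisfies $\log N_g(\lambda)=O(\sqrt\lambda\log\lambda)$.
\end{proposition}

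Our second theorem concerns the index of the eigenvalue.

\begin{theorem}\label{thm:index}
For every $n\geq1$ there is a smooth metric $g$ on $\sph^2$ such that every configuration of at most $n$ ovals is realized by an eigenfunction of $\lambda_{4n+1}$. Moreover, $\lambda_{4n+1}\operatorname{Vol}_g(\sph^2)/n$ lies between two positive absolute constants.
\end{theorem}

By Courant's theorem the index is optimal up to a factor of about $4$. Unlike in \cite{Krauz}, we claim no bound on the curvature.

Theorem \ref{thm:fixed} is proved in sections \ref{sec:graphs}--\ref{sec:fixed}. Theorem \ref{thm:index} is proved, independently, in sections \ref{sec:blocks} and \ref{sec:index}. Proposition \ref{prop:count} is proved in the appendix.

\section{Notation}

We identify $\sph^2$ with $\CC\cup\{\infty\}$, write $z=re^{i\varphi}$, and call $0$ and $\infty$ the north and south poles. The round metric is $g_0=\sigma|dz|^2$, with $\sigma=4(1+|z|^2)^{-2}$. For a small symmetric $2$-tensor $\alpha$ we write $\Delta_\alpha$ for the Laplacian of $g_0+\alpha$. Spaces of smooth functions and tensors carry the $C^\infty$ topology, in which closed bounded sets are compact.

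The \emph{regions} of a configuration are the components of its complement. They are the vertices of a tree whose edges are the ovals, and this tree determines the configuration up to equivalence. The property of realizing a given configuration is open in $C^1$.

\section{Resolutions of graphs}\label{sec:graphs}

Let $G\subset\sph^2$ be a connected $4$-regular graph, with its faces colored black and white in a chessboard pattern. A \emph{resolution} of $G$ is a configuration obtained by smoothing each vertex, so that either the two black corners or the two white corners are joined.

We say that $G$ is an \emph{$m$-net} if it is formed by $m$ parallels and $2m$ equally spaced meridians, where the meridians are cut near each pole and their ends there are joined in pairs by disjoint arcs. The following lemma is a variant of the combinatorial argument of \cite{Krauz}, from which we take its last step.

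\begin{lemma}\label{lem:net}
If $X$ can be drawn in the $n\times n$ grid graph, then every $(n+2)$-net $G$ has a resolution equivalent to $X$.
\end{lemma}

\begin{proof}
Draw $X$ in the grid, color its regions alternately, and add a border of unit squares. Identify the $(n+2)^2$ squares with the vertices of $G$ on $n+2$ consecutive meridians. This assigns a region of $X$ to each of these vertices. Assign the outer region to all other vertices. At each vertex, join the corners which have the color of its region, and call the resulting resolution $X'$.

The vertices assigned to one region span a connected subgraph of $G$. Since the cycles of $X$ are vertex-disjoint, vertices of the same color on a common face are assigned to the same region. Therefore each region of $X$ gives exactly one region of $X'$, and these are distinct. If two regions of $X$ are adjacent, some edge of $G$ joins their vertices, so the corresponding regions of $X'$ are adjacent too. Every other region of $X'$ is a single face, hence a disc. Thus the tree of $X'$ is the tree of $X$ with some extra leaves.

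Consider the oval bounding an extra disc. Since $G$ is connected, it shares a vertex with a different oval. Changing the smoothing there attaches the disc by a band to the region behind the other oval. This deletes one extra leaf and makes no other change in the tree. Repeating this step proves the lemma.
\end{proof}

\section{Hiding a perturbation}

\subsection{Idea}

Let $\lambda=2m(2m+1)$, and let $Y=P(r)e^{im\varphi}$ be the spherical harmonic of degree $2m$ and order $m$, with $P>0$ for small $r>0$. The function $P$ has $m$ simple zeros in $(0,\infty)$. So the zero set of $\Re(e^{-it}Y)$ consists of $m$ fixed parallels and $2m$ meridians which rotate with $t$. Different values of $t\in(0,1)$ give disjoint sets of crossings, so one perturbation of $Y$ can resolve the crossings differently for different $t$.

The difficulty is to do this when the metric has already been perturbed near the north pole, for the sake of lower eigenvalues. Near that pole $Y$ is exponentially small. We cover it there by a wave without zeros, which is larger but still exponentially small, and cut this wave off farther out by a tiny change of the metric. The wave prevents closed nodal lines from forming near the pole.

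We will use that, for $0<r\leq1/100$,
\begin{equation}\label{eq:growth}
0.99\,m\leq rP'/P\leq m .
\end{equation}
Indeed, $b=rP'/P$ tends to $m$ as $r\to0$ and satisfies $rb'=m^2-\lambda\sigma r^2-b^2$. The right side is negative for $b\geq m$ and positive for $b=0.99m$.

\subsection{Waves without zeros}

\begin{lemma}\label{lem:wave}
There are $l_0,\eta_0,C>0$ such that the following holds for $\|\alpha\|_{C^{l_0}}\leq\eta_0$ and $\lambda\geq C$. For every $E\in C^\infty(\sph^2,\CC)$, the equation $(\Delta_\alpha+\lambda)w=E$ has a smooth solution on $\Omega=\{r<1/50\}$, affine in $E$ and continuous in $(\alpha,E)$. If $\|E\|_{C^1}\leq\lambda^{-3}$, then for $r\leq1/100$
\[
C^{-1}\leq|w|\leq C,\qquad |dw|\leq3\sqrt\lambda\,|w|,
\]
where $|dw|$ is the Euclidean norm in the coordinate $z$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_\alpha$, $L=\Delta+\lambda$ and $k=\sqrt\lambda$. Let $S$ be the distance from a fixed point of the equator. It is smooth on $\{1/2<S<2\}\supset\overline\Omega$. Integrate the transport equations
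\[
2\nabla S\cdot\nabla a_\nu+(\Delta S)a_\nu=i\Delta a_{\nu-1},\qquad a_{-1}=0,
\]
along the geodesics from this point, with $a_0=1$ and $a_1=\dots=a_7=0$ on $\{S=1\}$. The WKB solution $W=e^{ikS}\sum_{\nu=0}^7k^{-\nu}a_\nu$ satisfies $\|LW\|_{C^1(\Omega)}=O(\lambda^{-3})$. Its modulus lies between two positive constants, and $|dW|\leq2.5k|W|$. These bounds involve finitely many derivatives of $\alpha$.

The function $\phi=r^2$ has positive definite Hessian on $\overline\Omega$. For real $v\in C_c^\infty(\Omega)$, Rellich's identity
\[
\int Lv\,(2\nabla\phi\cdot\nabla v+v\Delta\phi)=-2\int\operatorname{Hess}\phi(\nabla v,\nabla v)+\frac12\int v^2\Delta^2\phi
\]
gives $\|\nabla v\|_2^2\leq C(\|Lv\|_2^2+\|v\|_2^2)$. Since $\lambda\|v\|_2^2=\|\nabla v\|_2^2+\int vLv$, we get $\|v\|_2\leq\|Lv\|_2$ for large $\lambda$.

Put $E'=E-LW$. By the Lax--Milgram lemma there is a unique $v\in H^2_0(\Omega)$ with $\int Lv\,L\xi=\int E'\xi$ for all $\xi\in H_0^2(\Omega)$. Then $e=Lv$ solves $Le=E'$, depends continuously on the data, and satisfies $\|e\|_2\leq\|E'\|_2$. Applying interior elliptic estimates twice bounds the $H^3$ norm of $e$ on $\{r\leq1/100\}$, and hence its $C^1$ norm there, by $C\lambda^2\|E'\|_{C^1}$. Take $w=W+e$.
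\end{proof}

\subsection{Changing the metric in an annulus}

We use the following pointwise fact.

\begin{lemma}[{\cite[section 5]{Krauz}}]\label{lem:pointwise}
Given an area form, a $1$-form $\omega$ and a vector field $V$ on a surface, with $\omega(V)>0$, exactly one metric with this area form makes $V$ dual to $\omega$. Its value at a point is a smooth function of the data at that point.
\end{lemma}

Fix radii $R_i=R_0\kappa^i$, $0\leq i\leq8$, with $\kappa>1$ and $R_8\leq1/100$, and put $A=\{R_5\leq r\leq R_6\}$. Let $K$ be a compact set of tensors $\alpha$ supported in $\{r<R_0\}$ with $\|\alpha\|_{C^{l_0}}\leq\eta_0$. Let $\mathcal F$ be the set of $F\in C^\infty(\sph^2,\CC)$ which satisfy $(\Delta_0+\lambda)F=0$ for $R_0\leq r\leq R_8$, and whose flux $\Im\oint\overline F\partial_rF$ through the circles of this annulus vanishes. Note that $Y\in\mathcal F$.

\begin{lemma}\label{lem:hide}
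Let $l\geq2$ and $\eta>0$. For all sufficiently large $m$ there are a neighborhood $\mathcal U$ of $Y$ in $\mathcal F$, a smooth function $\psi(\alpha,F)$, and a tensor $\gamma(\alpha,F)$ supported in $A$, both continuous on $K\times\mathcal U$, such that:
\begin{enumerate}
\item $\psi$ is affine in $F$, and $\psi=F$ for $r\geq R_6$;
\item $(\Delta_{\alpha+\gamma}+\lambda)\psi=0$ for $r\leq R_8$;
\item $\|\gamma\|_{C^l}\leq\eta$, and the range of $\gamma$ is bounded in $C^\infty$;
\item for each $\alpha\in K$ and almost every $t$, the zero set of $\Re(e^{-it}\psi(\alpha,Y))$ in $\{r\leq R_7\}$ contains no critical point and no closed curve.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\lesssim$ for bounds which hold up to a factor $Cm^C$, where $C$ depends only on the radii and on the number of derivatives taken.

\emph{The function.} Let $E$ equal $(\Delta_\alpha+\lambda)F$ for $r\leq R_8$ and $0$ elsewhere. It is supported in $\{r\leq R_0\}$. Put $\delta=P(R_2)$, and let $w$ be the solution of $(\Delta_\alpha+\lambda)w=-E/\delta$ from lemma \ref{lem:wave}. Fix a smooth $\chi$ equal to $1$ for $r\leq R_5$ and to $0$ for $r\geq R_6$, and define
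\[
\psi=F+\delta\chi w .
\]
Then property 1 holds, and $(\Delta_\alpha+\lambda)\psi=0$ on $\{r\leq R_8\}\setminus A$.

For $F=Y$, interior estimates give $\|E\|_{C^1}\lesssim P(R_1)\leq\kappa^{-0.99m}\delta$. So the bounds of lemma \ref{lem:wave} hold for $w$. For $r>R_0$ the function $w$ solves the round equation, so all its derivatives are $\lesssim1$ on $\{R_3\leq r\leq R_7\}$. By \eqref{eq:growth}, $\psi/Y-1$ is exponentially small on this annulus, in every $C^p$ norm.

\emph{The metric.} Near $A$ let $\theta=\arg\psi$ and
\[
f=\operatorname{div}(|\psi|^2\nabla\theta)=\Im\bigl(\overline\psi(\Delta_0+\lambda)\psi\bigr).
\]
This function is supported in $A$. The flux of $\psi$ through $r=R_6$ vanishes because $F\in\mathcal F$. Its flux through $r=R_5$ vanishes by Green's formula in the disc $r\leq R_5$. Hence $\int f=0$. Integrating the angular mean of $f$ in $r$, and the remainder in $\varphi$, we get a vector field $Z$ supported in $A$, linear in $f$, with $\operatorname{div}Z=f$ and $\|Z\|_{C^p}\leq C_p\|f\|_{C^p}$.

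For $F=Y$ we have $\|f\|_{C^p}\lesssim\delta P(R_6)$. So \eqref{eq:growth} gives
\[
\bigl\||\psi|^{-2}Z\bigr\|_{C^p}\lesssim\frac{P(R_2)P(R_6)}{P(R_5)^2}\leq\kappa^{-m}.
\]
Also $d\theta/m$ is exponentially close to $d\varphi$. Lemma \ref{lem:pointwise} therefore gives a metric $g_1$ near $A$, with the round area form and equal to $g_0$ outside $A$, such that
\[
\nabla_{g_1}\theta=\nabla\theta-|\psi|^{-2}Z,\qquad\|g_1-g_0\|_{C^p}\lesssim\kappa^{-m}.
\]
Now $\Im(\overline\psi\Delta_{g_1}\psi)=\operatorname{div}(|\psi|^2\nabla_{g_1}\theta)=0$, so the function $\mu=-\Delta_{g_1}\psi/(\lambda\psi)$ is real. It equals $1$ outside $A$, and $\|\mu-1\|_{C^p}\lesssim\kappa^{-m}$. Put $\gamma=\mu g_1-g_0$. Property 2 follows from $\Delta_{\mu g_1}=\mu^{-1}\Delta_{g_1}$.

Fix $m$ so large that $\|\gamma(\alpha,Y)\|_{C^l}\leq\eta/2$. Since $K$ is compact, the same formulas work for all $F$ in a neighborhood $\mathcal U$ of $Y$, with $\|\gamma\|_{C^l}\leq\eta$. We may assume that on $\mathcal U$ the functions $F,w$ are uniformly bounded near $A$, and that $|\psi|$ and $d\theta(\nabla_{g_1}\theta)$ are uniformly bounded below there. Since $F$ and $w$ solve the round equation near $A$, all their derivatives are then uniformly bounded on $A$. This gives property 3.

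\emph{The zero set.} Let $F=Y$. A zero of $\psi$ in $\{r\leq R_7\}$ has $0<r<R_3$. At such a point $\delta w=-Y$, so
\[
d\psi=Y\left(\frac{P'}{P}\,dr+im\,d\varphi-\frac{dw}{w}\right).
\]
The first two terms in the parentheses form an orientation-preserving map $\RR^2\to\CC$, whose singular values are at least $0.99m/r\geq99m$. The third term has norm at most $7m$. Hence $\psi$ has positive Jacobian at each of these zeros.

Write $e^{-it}\psi=u+iv$. It follows that at a critical zero of $u$ we have $\psi\neq0$, $d\arg\psi=0$ and $\arg\psi\equiv t+\pi/2\pmod\pi$. By Sard's theorem there is no such point for almost every $t$.

Suppose that for such $t$ the zero set of $u$ contains a closed curve. The nodal lines in $\{R_3\leq r\leq R_7\}$ are close to meridians, so the curve lies in $\{r<R_3\}$. There $u$ and $v$ solve the same equation, and Green's formula gives $\oint v\,\partial_\nu u=0$. As $\partial_\nu u$ has constant sign, $v$ has a zero on the curve. By the positivity of the Jacobian, the tangential derivative of $v$ has the same strict sign at all these zeros. This is impossible on a circle, which proves property 4.
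\end{proof}

\section{Construction of metric - Proof of theorem \ref{thm:fixed}}\label{sec:fixed}

After a rotation, choose radii $0<\rho_0<\rho_1<\ldots$ with limit $\rho_\infty\leq1/100$ and $\{r\leq\rho_\infty\}\subset D$. Fix a smooth function $q\geq0$, $q\not\equiv0$, supported in $D_0=\{r<\rho_0\}$. The operator
\[
L_\beta=\Delta_\beta+\lambda+iq
\]
is invertible for every metric $g_0+\beta$. Indeed, its index is zero, and $L_\beta h=0$ implies $\int q|h|^2=0$, so that $h=0$ by unique continuation. We need the following Runge-type statement.

\begin{lemma}\label{lem:runge}
The functions $h=L_0^{-1}f$, with $f\in C_c^\infty(D_0,\CC)$, take arbitrary prescribed values on any finite set $B\subset\sph^2\setminus\overline{D_0}$.
\end{lemma}

\begin{proof}
Otherwise a nonzero combination $\nu$ of the point masses of $B$ annihilates all these functions. Since $L_0$ is its own transpose, the distribution $L_0^{-1}\nu$ vanishes on $D_0$. By unique continuation it is supported in $B$. But $L_0$ maps a nonzero distribution supported in $B$ to a distribution of order at least two, a contradiction.
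\end{proof}

\begin{proof}[Proof of theorem \ref{thm:fixed}]
We may assume that $\|\beta\|_{C^{l_0}}\leq\eta_0$ implies $g_0+\beta\in\mathcal O$. We will choose inductively integers $m_j>m_{j-1}$ and $l_j>l_{j-1}$, numbers $0<\eta_j\leq\eta_{j-1}/2$, and compact convex sets $K_j$ of tensors supported in $\{\rho_{j-1}<r<\rho_j\}$, such that
\begin{equation}\label{eq:small}
\|\gamma\|_{C^{l_{j-1}}}\leq\eta_{j-1}/2\qquad\text{for all }\gamma\in K_j .
\end{equation}

At step $j$, apply lemma \ref{lem:hide} with
\[
R_0=\rho_{j-1},\quad R_8=\rho_j,\quad K=K_1+\dots+K_{j-1},\quad l=l_{j-1},\quad\eta=\eta_{j-1}/2,
\]
where $K=\{0\}$ if $j=1$. This gives $m=m_j$, a neighborhood $\mathcal U_j$, and maps $\psi_j,\gamma_j$. Let $K_j$ be the closed convex hull of the range of $\gamma_j$. Put $n_j=m_j-2$, so that $\lambda=(2n_j+4)(2n_j+5)$. Let $\mathcal X_j$ be the finite set of classes of configurations which can be drawn in the $n_j\times n_j$ grid graph.

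\emph{Choosing the signs.} Let $\alpha\in K$, and take $t\in(0,1)$ as in property 4. In $\{r\leq R_7\}$ the zero set of $\Re(e^{-it}\psi_j(\alpha,Y))$ joins the $2m$ meridians in pairs. This pairing does not change when $(\alpha,t)$ varies slightly. Hence $K$ is covered by finitely many compact sets $K^a$, each with an open interval $I^a\subset(0,1)$, such that on $K^a\times I^a$ the conclusion of property 4 holds with a constant pairing.

Choose numbers $t_{a,X}\in I^a$, for all $a$ and all $X\in\mathcal X_j$, which are pairwise distinct. Take the zero set for $t=t_{a,X}$, and near the south pole join the meridians in consecutive pairs so that the positive sectors merge. The result is an $m$-net. By lemma \ref{lem:net} it has a resolution equivalent to $X$.

The sets of crossings of these nets are pairwise disjoint. So lemma \ref{lem:runge} provides one function $h$ with $h(\infty)=1$ such that, for each $t=t_{a,X}$, we have $e^{-it}h=1$ at the crossings where the positive corners must be joined, and $e^{-it}h=-1$ at the other crossings.

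For small $\eps>0$ we have $Y+\eps h\in\mathcal U_j$, the flux being zero by Green's formula in $\{r\geq R_0\}$. For $t=t_{a,X}$ and all $\alpha\in K^a$, the function $\Re(e^{-it}\psi_j(\alpha,Y+\eps h))$ then realizes $X$. Indeed, the crossings are nondegenerate saddles, and they are resolved as prescribed. At the south pole $\Re(e^{-it}h)>0$, so the positive sectors merge. Elsewhere the zero set is regular and moves only slightly. Fix one $\eps$ which works for all $a$ and $X$.

\emph{Allowing for later steps.} For small $\beta$ supported in $\{r\geq\rho_j\}$, put
\[
F_j(\beta)=L_\beta^{-1}L_0(Y+\eps h).
\]
This function is continuous in $\beta$ and equals $Y+\eps h$ for $\beta=0$. It satisfies $(\Delta_\beta+\lambda)F_j(\beta)=0$ outside $D_0$, so it belongs to $\mathcal F$. Since $K$ is compact, we can choose $l_j,\eta_j$ so that for $\|\beta\|_{C^{l_j}}\leq\eta_j$ we have $F_j(\beta)\in\mathcal U_j$, and the functions
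\begin{equation}\label{eq:pencil}
\Re\bigl(e^{-it}\psi_j(\alpha,F_j(\beta))\bigr),\qquad t\in(0,1),
\end{equation}
realize all of $\mathcal X_j$ for every $\alpha\in K$. This completes step $j$.

\emph{A fixed point.} Let $(\alpha_i)\in\prod_iK_i$, and write $\alpha_{<j}=\sum_{i<j}\alpha_i$ and $\alpha_{>j}=\sum_{i>j}\alpha_i$. By \eqref{eq:small} the series converges in $C^\infty$, uniformly on the product, and $\|\alpha_{>j}\|_{C^{l_j}}\leq\eta_j$. Therefore
\[
(\alpha_j)_j\longmapsto\bigl(\gamma_j(\alpha_{<j},F_j(\alpha_{>j}))\bigr)_j
\]
is a continuous map of the compact convex set $\prod_iK_i$ into itself. By the Schauder--Tychonoff theorem it has a fixed point. For this point put
\[
g=g_0+\sum_j\alpha_j,\qquad u_j+iv_j=\psi_j(\alpha_{<j},F_j(\alpha_{>j})).
\]
The metric $g$ is smooth, belongs to $\mathcal O$, and is round outside $D$. The function $u_j+iv_j$ satisfies the eigenvalue equation of $g$ for $r\leq\rho_j$ by property 2, and for $r\geq\rho_j$ by property 1 and the equation for $F_j$. Finally, $u_j\cos t+v_j\sin t$ is the function \eqref{eq:pencil}.
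\end{proof}

\section{Blocks}\label{sec:blocks}

We turn to theorem \ref{thm:index}, with new notation. We will attach $2n$ small blocks along the equator of the round sphere. Each block adds two eigenvalues below the first nonzero eigenvalue of the sphere, and one at its level. The eigenfunction of the latter looks like a quadrupole, oriented so that different blocks do not interact. The resulting eigenspace has dimension $2n+3$. (For multiplicities comparable to the index on plane domains, see \cite{CLZ}.)

Put $a=e^{i\pi/4}$, and let
\[
Q(u,v)=\int(\nabla u\cdot\nabla v-2uv)\,d\mathrm{vol}_{g_0},\qquad Q(u)=Q(u,u).
\]
Let $w=\rho e^{i\theta}$ be a coordinate obtained from $z$ by a rotation of the sphere, and let $D=\{\rho<r_0\}$ with $r_0\leq1/2$. In this section all integrals are over $D$, and $dA$ is Lebesgue measure in $w$. The function $t=(1-\rho^2)/(1+\rho^2)$ is a positive solution of $(\Delta_0+2)h=0$ on $\overline D$, so $Q$ is coercive on $H^1_0(D)$. Let $\mathcal H\subset H^1(D)$ be the space of real solutions of this equation. Let $\ell(h)$ be a fixed nonzero multiple of $\oint_{\partial D}h\Re(ae^{-2i\theta})\,d\theta$.

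\begin{lemma}\label{lem:block}
Along a sequence $\eps\to0$ there are smooth functions $U_\eps\geq0$ supported in $\{\rho<2\eps\}$, with $\int U_\eps\,dA$ between two positive absolute constants, such that the forms $Q_\eps(u)=Q(u)-\int U_\eps u^2dA$ have the following properties.
\begin{enumerate}
\item On $H^1_0(D)$, $Q_\eps$ is nondegenerate and has index $2$.
\item For $h\in\mathcal H$, the critical point $h^\eps$ of $Q_\eps$ on $h+H^1_0(D)$ satisfies
\[
Q_\eps(h^\eps)=Q(h)-\ell(h)^2+o(1)\|h\|_{H^1}^2 .
\]
\item Let $h$ range over a bounded set on which $|\ell|$ is bounded below. Then $h^\eps$ is uniformly bounded on compact subsets of $D\setminus\{0\}$. For small $r_1$, and then small $\eps$, its zero set in $\{\rho\leq r_1\}$ consists of two disjoint regular arcs. They end near the four zeros of $\Re(ae^{-2i\theta})$ on $\rho=r_1$, and pair them independently of $h$. Either of the two pairings of neighbors can be prescribed.
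\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A model.} Define a measure on $[-1,1]\subset\CC$ by
\[
\int u\,d\nu_s=\frac1\pi\int_0^\pi u(\cos\vartheta)(1+s\cos2\vartheta)\,d\vartheta,
\]
and consider the problem $-\Delta\phi=\mu\phi\,\nu_s$ on the Riemann sphere with coordinate $\zeta$. For $s=0$, the substitution $\zeta=(\xi+\xi^{-1})/2$, $|\xi|>1$, shows that the eigenvalues are $\mu_j=2\pi j$, $j\geq0$. They are simple, with eigenfunctions $\phi_j=\Re\xi^{-j}$. For small $s$, the relation $\int\phi_2\,d\nu_s=0$ gives $\phi_2(\infty)=-s/2+o(s)$.

The form $\int u^2d\nu_s$ is compact on $H^1$, so radial mollification of $\nu_s$ changes it little in norm. We obtain a continuous family of smooth even functions $G_s\geq0$, $|s|\leq s_0$, of mass one and supported in $|\zeta|<2$. For the problem $-\Delta\phi=\mu G_s\phi$ we then have:
\begin{itemize}
\item $0=\mu_0<\mu_1<\mu_2<\mu_3$;
\item $\phi_2$ is even, and its expansion at infinity has a nonzero term of order $|\zeta|^{-2}$;
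\item $\phi_2(\infty)$ has opposite signs at $s=\pm s_0$, when $\phi_2$ is chosen continuously.
\end{itemize}

\emph{Shrinking the model.} Put $G(w)=\eps^{-2}G_s(w/\eps)$. Let $\tau_0\leq\tau_1\leq\ldots$ be the eigenvalues of $Q$ on $H_0^1(D)$ relative to $\int Gu^2dA$, and let $e_j$ be eigenfunctions orthonormal in $L^2(G\,dA)$.

Testing with the functions $\phi_j(w/\eps)$, cut off logarithmically, gives $\tau_j\leq\mu_j+o(1)$. Hence the functions $e_j(\eps\zeta)$ are bounded in $H^1_{\rm loc}$ and have bounded Dirichlet integrals. Their subsequential limits extend across infinity and are orthonormal eigenfunctions of the model. It follows that $\tau_j\to\mu_j$ for $j\leq3$, and that for $j\leq2$ the function $e_j(\eps\zeta)$ converges in $C^\infty_{\rm loc}$ to the normalized $\phi_j$. The argument allows $s$ to vary with $\eps$, so the convergence is uniform in $s$. In particular $e_2$ is even and continuous in $s$.

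By the intermediate value theorem we can choose $s=s_\eps$ so that $e_2$ has mean zero on $\rho=2\eps$. Pass to a sequence along which $s_\eps$ converges. For the limiting model $\phi_2(\infty)=0$.

On $2\eps\leq\rho\leq r_0$, the angular modes $0$ and $1$ of $e_2$ now vanish. For $p\geq2$, the radial equation of the $p$-th mode has the positive solution $\rho^{-p}(p-t)$. Comparison with it bounds this mode by $C(2\eps/\rho)^p$. Rotate $G$ so as to adjust the phase of the mode $p=2$. Then for $\rho\geq4\eps$
\begin{equation}\label{eq:e2}
\eps^{-2}e_2=b_\eps k(\rho)\Re(ae^{-2i\theta})+O(\eps\rho^{-3}),\qquad b_\eps\to b\neq0,
\end{equation}
with the corresponding bound for the gradient. Here $k(\rho)=\rho^{-2}(1+O(\rho^2))$ is the radial solution for $p=2$ which vanishes at $r_0$.

\emph{Tuning.} For $h\in\mathcal H$ with $\|h\|_{H^1}\leq1$, put $h_j=\int Ghe_j\,dA$. Green's formula and \eqref{eq:e2} give
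\[
h_2=-\frac1{\tau_2}\oint_{\partial D}h\,\partial_\nu e_2=\eps^2\bigl(c\,\ell(h)+o(1)\bigr),\qquad c\neq0 .
\]
On the support of $G$ we have $h=h(0)+O(\eps)$, and $e_0$ tends to a constant. So $h_0=O(1)$ and $\sum_{j\geq1}h_j^2=o(1)$.

Take $U_\eps=\tau G$, where $\tau\in(0,\tau_2)$ is defined by $\tau\tau_2/(\tau_2-\tau)=c^{-2}\eps^{-4}$. Then $\tau\to\mu_2$, which gives property 1 and the bounds on the mass. Expanding in the $e_j$, we find
\[
h^\eps=h+\sum_j\frac{\tau h_j}{\tau_j-\tau}e_j,\qquad Q_\eps(h^\eps)=Q(h)-\sum_j\frac{\tau\tau_j}{\tau_j-\tau}h_j^2 .
\]
Since $\tau_0\to0$, this proves property 2.

\emph{The zero set.} Write $h^\eps=h+v+M\eps^{-2}e_2$, where $v$ is the sum over $j\neq2$ and $M=\ell(h)/(c\mu_2)+o(1)$. Both $Q(v)$ and $\int Gv^2dA$ are bounded. By its equation, $v(\eps\zeta)$ is therefore bounded in $C^1_{\rm loc}$. The maximum principle for $v/t$ then bounds $v$ on $D$. Thus for $4\eps\leq\rho\leq r_1$
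\[
h^\eps=Mb_\eps\rho^{-2}\bigl(\Re(ae^{-2i\theta})+O(\rho^2+\eps/\rho)\bigr),
\]
and this can be differentiated in $\theta$. For large $R$ and small $r_1$, the zero set in $R\eps\leq\rho\leq r_1$ consists of four nearly radial arcs.

For $|\zeta|\leq R$, the function $M^{-1}\eps^2h^\eps(\eps\zeta)$ converges in $C^1$ to a rotated copy of $\phi_2$. The zero set of $\phi_2$ has a simple crossing at infinity, and by Courant's theorem $\phi_2$ has at most three nodal domains. By Euler's formula its zero set is a figure eight, with no other critical zero. This gives the two arcs. Rotating $U_\eps$ by $\pi/2$ preserves $\ell^2$ and changes the pairing.
\end{proof}

\section{Construction using blocks - Proof of theorem \ref{thm:index}}\label{sec:index}

\subsection{Quadrupoles which do not interact}

For a meromorphic vector field $V=f\partial_z$, put $\cD V=\sigma^{-1}\partial_z(\sigma f)$. This function does not depend on the holomorphic coordinate. (Its real part is the support function in the classical Weierstrass representation of minimal surfaces.) With $H=\sigma\partial_z\sigma^{-1}\partial_z$, direct differentiation gives, away from the poles of $V$,
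\begin{equation}\label{eq:weier}
(\Delta_0+2)\cD V=0,\qquad H(\cD V)=f''',\qquad H(\overline{\cD V})=0 .
\end{equation}
We call $V$ \emph{real} if it is tangent to the equator.

Write $z=e^{i\omega}$, $\omega=x+iy$. Let $p_\nu$, $\nu\in\mathbb Z/2n$, be the point $\omega=\pi\nu/n$ of the equator. In the rotated coordinate $w_\nu=\tan\frac12(\omega-\pi\nu/n)$ this point is the origin, and the equator is the real line. Take $r_0$ so small that the discs $D_\nu=\{|w_\nu|<r_0\}$ have disjoint closures. Put
\[
\Gamma_\nu=\Re\bigl(a\,\cD(-w_\nu^{-1}\partial_{w_\nu})\bigr)=\frac{1+3|w_\nu|^2}{1+|w_\nu|^2}\Re(aw_\nu^{-2}).
\]
Let $\mathcal W$ be the span of the $\Gamma_\nu$ and the three linear functions. If $V$ is real and has only simple poles, all among the $p_\nu$, then $\Re(a\cD V)\in\mathcal W$.

Let $v_\nu\in H^1(\sph^2)$ equal $\Gamma_\nu$ outside $D_\nu$ and solve $(\Delta_0+2)v_\nu=0$ inside. It has angular mode $2$ around $p_\nu$, so $Q(v_\nu)>0$. Rescale it so that $Q(v_\nu)=1$. By Green's formula, $\ell_\nu=Q(v_\nu,\cdot)$ is a functional on $\partial D_\nu$ of the kind used in lemma \ref{lem:block}.

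The reason for our choice of $a$ is that
\begin{equation}\label{eq:orth}
Q(v_\nu,v_{\nu'})=0\qquad\text{for }\nu\neq\nu'.
\end{equation}
Indeed, in the coordinate $w=w_\nu$ the field defining $\Gamma_{\nu'}$ is $f\partial_w$, with $f$ real on the real line. By \eqref{eq:weier}, $\partial_w^2\Gamma_{\nu'}(0)=af'''(0)/2\in a\RR$. So the second angular mode of $\Gamma_{\nu'}$ on $\partial D_\nu$ is a multiple of $\cos(2\theta+\pi/4)$. This is orthogonal to $\Re(ae^{-2i\theta})=\cos(2\theta-\pi/4)$.

On $H^1(\sph^2)$ the form $Q$ has index $1$, and its kernel consists of the linear functions. By \eqref{eq:orth}, the form
\[
Q_*=Q-\sum_\nu\ell_\nu^2
\]
also has index $1$, and its kernel $\mathcal E$ is spanned by the linear functions and the $v_\nu$. Outside the discs, $\mathcal E$ coincides with $\mathcal W$.

\subsection{The metric}

We use the transversality method of Colin de Verdi\`ere \cite{CdV}.

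The pairwise products of the basis functions of $\mathcal W$ are linearly independent on every open set. Indeed, a linear relation extends by analyticity. Near $p_\nu$ it says that $c\Gamma_\nu^2+\Gamma_\nu h$ is analytic, where $h$ is a combination of the other basis functions. The order of growth gives $c=0$. If $h\neq0$, its leading term at $p_\nu$ is a nonzero harmonic polynomial $\Re(bw^j)$. But $\Re(aw^{-2})\Re(bw^j)$ is not a polynomial, so $h=0$. What remains of the relation is a quadratic form vanishing on the sphere, which is zero.

Consequently there is a finite-dimensional space of smooth functions $\tau$, supported outside the discs, for which $\tau\mapsto\int\tau u^2d\mathrm{vol}_{g_0}$ is an isomorphism onto the quadratic forms on $\mathcal E$.

Place a block $U_\eps$ in each $D_\nu$, with the pairing specified in the next subsection. For $u\in H^1(\sph^2)$, let $h_\nu$ solve $(\Delta_0+2)h_\nu=0$ in $D_\nu$ with the boundary values of $u$. By lemma \ref{lem:block}, the forms
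\[
B_\eps(u)=Q(u)+\sum_\nu\bigl(Q_\eps(h_\nu^\eps)-Q(h_\nu)\bigr),
\]
where the $\nu$-th term is integrated over $D_\nu$, converge to $Q_*$ in norm. The form $Q_*$ is invertible on $\mathcal E^\perp$. Apply the implicit function theorem to the Schur complement on $\mathcal E$. We get functions $\tau_\eps\to0$ such that $B_\eps(u)-\int\tau_\eps u^2$ has index $1$, and has a kernel of dimension $2n+3$ which converges to $\mathcal E$.

Define the smooth metric
\[
g_\eps=(2+\tau_\eps)g_0+\sum_\nu U_\eps(w_\nu)|dw_\nu|^2 .
\]
The form $\int(|\nabla u|^2-u^2)\,d\mathrm{vol}_{g_\eps}$ and the form $B_\eps(u)-\int\tau_\eps u^2$ have the same Schur complement after the subspace $\bigoplus_\nu H^1_0(D_\nu)$ is eliminated. On this subspace the first form is nondegenerate of index $4n$, and the second is positive. Hence for $g_\eps$
\[
\lambda_{4n}<\lambda_{4n+1}=\dots=\lambda_{6n+3}=1 .
\]
The volume bounds follow from the bounds on $\int U_\eps\,dA$.

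Let $u\in\mathcal W$ have a nonzero coefficient at every $\Gamma_\nu$. There are eigenfunctions $u_\eps$ of $\lambda_{4n+1}$ which converge to $u$ outside the discs. By property 3 of the blocks, elliptic estimates and unique continuation, they converge smoothly to $u$ away from the points $p_\nu$. Suppose that $0$ is a regular value of $u$. Then for small $\eps$ the zero set of $u_\eps$ is regular. It is obtained from the zero set of $u$ by joining the four arcs at each $p_\nu$ according to the pairing of the block. We call this the \emph{resolved zero set} of $u$.

There are finitely many classes of configurations of at most $n$ ovals. So it remains to find each of them as a resolved zero set.

\subsection{Resolved zero sets}

In the coordinate $\omega$ we have $\cD(f\partial_\omega)=f'+if\tanh y$. We begin with $U=\cD(\partial_\omega/\sin n\omega)$ and $u=\Re(aU)$. Put
\[
s=\sin nx,\quad c=\cos nx,\quad S=\sinh ny,\quad C=\cosh ny,\quad t=\tanh y .
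\]
A computation gives
\begin{align*}
|\sin n\omega|^4\Re U&=c\,[S^2(nC+tS)-s^2(nC-tS)],\\
|\sin n\omega|^4\Im U&=s\,[nS(c^2+C^2)+tC(s^2+S^2)].
\end{align*}

In the half-strip $0<x<\pi/n$, $y>0$ we have $\Im U>0$, and $u=0$ means that the ratio $\Re U/\Im U$ equals $1$.
\begin{itemize}
\item Let $c>0$ and fix $y$. As $x$ increases, the first bracket decreases, and the second bracket divided by $c$ increases. So the ratio decreases from $+\infty$, with nonzero derivative, until it reaches $0$. This gives one regular arc, from $p_0$ to the north pole, along which $nx\to\pi/4$.
\item Let $c<0$ and fix $x$. Both brackets divided by $C$ increase with $y$. So the ratio again decreases from $+\infty$, with nonzero derivative, until it reaches $0$. This gives one regular arc, from the point $\omega=\pi/(2n)$ to $p_1$.
\end{itemize}
On the sides of the half-strip, $u$ vanishes only at $\omega=\pi/(2n)$, and $\partial_xu\neq0$ there. We also have $U(-\omega)=U(\omega)=-U(\omega+\pi/n)$. Therefore the zero set of $u$ consists of a closed curve passing through $p_0,p_1,\ldots$ in order, together with arcs from each $p_\nu$ to both poles. These arcs reach the north pole with $nx=\pi\nu+\pi/4$, and the south pole with $nx=\pi\nu-\pi/4$.

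Choose each block to join the northern arc at $p_\nu$ with the arc leading to $p_{\nu+1}$. Then the resolved zero set consists of $2n$ disjoint strands between the poles. The $\nu$-th strand leaves the north pole with $nx=\pi\nu+\pi/4$ and reaches the south pole with $nx=\pi\nu+3\pi/4$.

Following \cite{EJN}, we now insert the zero set of a harmonic polynomial at each pole. For small $\delta>0$ let
\[
T=1+\sum_{l=1}^n\delta^l(b_lz^{-l}+\overline{b_l}z^l),\qquad V_\delta=\frac{T\,\partial_\omega}{\sin n\omega}=\frac{2z^{n+1}T}{1-z^{2n}}\,\partial_z,\qquad U_\delta=\cD V_\delta .
\]
The field $V_\delta$ is real, and its poles are exactly the $p_\nu$. Given a monic polynomial $p$ of degree $n$, choose the $b_l$ so that $\delta^{-n}U_\delta(\delta\zeta)\to2(n+1)p(\zeta)$ in $C^1_{\rm loc}$. For $\delta\leq|z|\leq1/2$ we have
\[
U_\delta=2(n+1)z^n\bigl(1+O(\delta/|z|+|z|)\bigr),
\]
with the corresponding bound for the angular derivative. Away from the two poles of the sphere, $V_\delta\to V_0$. Finally, $U_\delta(\overline\omega)=\overline{U_\delta(\omega)}$.

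Let $Z_\gamma=\{\Re(e^{i\gamma}p)=0\}$, and give the number $\nu$ to its end with direction $n\arg\zeta=\pi\nu+\pi/2-\gamma$. Suppose that $Z_{\pm\pi/4}$ are regular. The preceding facts show that, for small $\delta$, the resolved zero set of $\Re(aU_\delta)$ is regular. It is obtained by gluing $Z_{\pi/4}$ to the mirror image of $Z_{-\pi/4}$, along ends with equal numbers. Call this configuration $X(p)$. We allow non-monic $p$ by rescaling $\zeta$.

\begin{lemma}
Every configuration $X$ of at most $n$ ovals is equivalent to $X(p)$ for some $p$ of degree $n$.
\end{lemma}

\begin{proof}
Suppose first that $X$ has exactly $n$ ovals. Every plane tree with $n$ edges is isotopic to $p^{-1}([-1,1])$ for a polynomial $p$ of degree $n$ with critical values in $\{\pm1\}$ \cite[theorem 2.2.9]{LZ}. Apply this to the tree of $X$. For $|\gamma|\leq\pi/4$ the set $Z_\gamma$ consists of $n$ disjoint regular arcs, one crossing each edge, and it varies by an isotopy. So $X(p)$ is the double of $Z_0$, and its tree is the tree of $X$.

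Next we raise the degree from $n$ to $n+1$ without changing $X(p)$. Replace the monic polynomial $p$ by $p(\zeta)(1-\zeta/\zeta_0)$, where $|\zeta_0|$ is large and $n\arg\zeta_0=\pi/2$. Away from the scale $\zeta=\zeta_0\xi$, the curves of $p$ move only slightly. At this scale the polynomial is close to a positive multiple of $i\xi^n(1-\xi)$.

The only nonzero critical point of $i\xi^n(1-\xi)$ is $\xi=n/(n+1)$, and the critical value is imaginary. So for $\gamma=0$ there are $2n$ strands from $0$ to infinity, one of which is crossed by a new arc. For $\gamma=\pi/4$ and $\gamma=-\pi/4$ this crossing is resolved in the two opposite ways. After gluing, the strand just acquires a zigzag.
\end{proof}

This completes the proof of theorem \ref{thm:index}.

\appendix
\section{Appendix - Proof of proposition \ref{prop:count}}

There are at most $4^k$ trees with $k$ edges. So the first assertion follows from Courant's theorem and Weyl's law.

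For the second assertion we use a doubling argument like that of \cite{OK}. Let $I(n)$ be the number of trees, rooted at the outer region, of configurations drawn in the $n\times n$ grid graph. Four drawings, each surrounded by a new oval, fit in the grid of size $2n+5$. Hence $I(2n+5)\geq I(n)^4/24$. Since $I$ is increasing and unbounded, $\log I(n)\geq cn^2$ for large $n$. Forgetting the root loses a factor of at most $n^2+1$. Now apply theorem \ref{thm:fixed}.

For the third assertion, restrict the discriminant of ternary forms of degree $d\geq2$ to the space $\RR^{2d+1}$ of harmonic forms. The restriction $\Theta$ has degree $3(d-1)^2$. It is nonzero by Bertini's theorem, because the harmonic forms $(e\cdot x)^d$, with $e\in\CC^3$ and $e\cdot e=0$, have no common zero in the projective plane. Every configuration realized in degree $d$ is therefore realized in $\{\Theta\neq0\}$, and it is constant on each component of this set.

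The set $\{\Theta\neq0\}$ is homeomorphic to $\{s\Theta=1\}\subset\RR^{2d+2}$. By Milnor's bound \cite{Milnor}, a real algebraic subset of $\RR^N$ defined in degree $k$ has at most $k(2k-1)^{N-1}$ components. So degree $d$ gives $\exp(O(d\log d))$ configurations. Summing over $d\leq\sqrt\lambda$ finishes the proof.

\end{document}
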